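\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\strat}{\mathsf{Strat}}
\newcommand{\Strat}{\mathcal{S}\mathsf{trat}}
\newcommand{\Stri}{\mathcal{S}\mathsf{tri}}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
\newcommand{\man}{\mathsf{Man}}
\newcommand{\exit}{\mathsf{Exit}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\oC}{\overline{\mathsf{C}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
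\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tl}{\triangleleft}
\newcommand{\sh}{{\textstyle\int}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A short proof of the stratified homotopy hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Ayala--Francis--Rozenblyum: striation sheaves are $\infty$-categories, and exit-paths embed conically smooth stratified spaces fully faithfully into $\infty$-categories. The only geometric tools are partitions of unity and radial deformations of cones. The first theorem needs the consecutivity axiom for all double cones, as in the introduction to their paper. Their formal definition imposes it only on simplices, and we show that with this weaker axiom the theorem is false.
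\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A stratified space $X$ has an $\infty$-category $\exit(X)$ whose morphisms are paths that leave a stratum only for a less deep one. An $\infty$-category $\cC$ therefore determines a presheaf $K\mapsto \Map(\exit(K),\cC)$ on conically smooth stratified spaces. In \cite{AFR}, Ayala, Francis and Rozenblyum characterize these presheaves by five conditions (see Definition~\ref{def.stri}).
\begin{itemize}
\item {\bf Sheaf:} sections glue along open covers.
\item {\bf Constructible:} the values on $K$ and on $K\times\RR$ agree.
\item {\bf Cone-local:} a section on a cone is a section on the cylinder which is constant at one end.
\item {\bf Consecutive:} a section on a double cone is an edge followed by a section on the single cone.
\item {\bf Univalent:} invertible edges are constant.
\end{itemize}
Presheaves with these properties are called \emph{striation sheaves}, and they form an $\infty$-category $\Stri$. We give new proofs of the main theorem of \cite{AFR} and of the embedding theorem deduced from it there.

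\begin{theorem}\label{A}
The functor
\[
\Cat\longrightarrow \Stri~,\qquad \cC\mapsto \Map\bigl(\exit(-),\cC\bigr)~,
\]
is an equivalence. Its inverse is restriction to the standard simplices.
\end{theorem}

\begin{theorem}\label{B}
The functor $\exit\colon \Strat\to\Cat$, from the $\infty$-category of conically smooth stratified spaces, is fully faithful.
\end{theorem}

Two points about these statements need attention. The first is consecutivity. The introduction of \cite{AFR} describes it as a condition on iterated cones, which Remark~4.1.2 there makes precise. This is the condition we use. Definition~4.1.1 there imposes it only on simplices, and the remark asserts without proof that this makes no difference. It does make a difference.

\begin{prop}\label{C}
There is a sheaf of sets which satisfies every condition of \cite[Definition~4.1.1]{AFR} and is not of the form $\Map(\exit(-),\cC)$.
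\end{prop}

So Theorem~\ref{A} is false with the weaker axiom. We take the other four axioms in their weak forms, and their strong forms follow (Remark~\ref{strong}).

The second point is corners. Closed cones and simplices are treated as objects in \cite{AFR}, although they do not belong to the category constructed in \cite{AFT}. As Waas observes in \cite{Wa}, the enlarged category is not spelled out. We read the definition with corners allowed, and list in \S\ref{conventions} the formal properties that we take as given. Our proofs hold in any category which has these properties and satisfies Lemma~\ref{radii}. Corollary~\ref{no.corners} is a form of Theorem~\ref{B} that needs no notion of conical smoothness at corners.

\smallskip

The proofs rest on two facts. Up to homotopy, a map \emph{to} a cone is a partially defined map to its link. A map \emph{from} a cone can be compressed into any neighborhood of the image of the cone-point. The second fact reduces questions about $X$ to questions about a cone, and the first replaces that cone by its link. Theorem~\ref{A} then follows from one more induction, in which the sections on a cone with a given value at the cone-point are regarded as a sheaf on the link. Theorem~\ref{B} needs in addition that mapping spaces form a sheaf in the source.

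\subsection*{Relation to previous works}
The statements are due to \cite{AFR}, and so is the plan of computing maps between cones and then restricting to simplices. Lemmas~\ref{to.cones} and~\ref{from.cones} are versions of Lemma~2.5.4 and Corollary~2.5.6 there, and Theorem~\ref{descent} is the case of Theorem~2.3.14 there that we need. (Numbers refer to the arXiv version.) We use none of these results. The argument of \cite{AFR} passes through isotopy sheaves, a model structure on bisimplicial sets, regular neighborhoods, blow-ups, hypercovers by closed cones, and a strong generation theorem. All of these are avoided here. We do not treat their theorem on constructible bundles.

For unstratified manifolds, descent for concordance spaces is due to Madsen--Weiss \cite{MW} and Berwick-Evans--Boavida de Brito--Pavlov \cite{BBP}. Our proof adapts their ideas: lifting concordances, and treating pullbacks and products separately. We also use Quillen's lemma on homotopy fibers \cite{Qu}, Rezk's notion of a sharp map \cite{Re2}, Dugger's observation that realization is insensitive to sheafification \cite{Du}, Segal's use of a partition of unity as a section \cite{Se}, and the even--odd covering trick found in \cite{Br}. Shrinking exit-paths toward their starting points is also used by Lurie in \cite[Appendix~A]{HA}. Topological forms of the stratified homotopy hypothesis were proved with model categories by Haine \cite{Ha} and Waas \cite{Wa}; these do not concern striation sheaves.

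\subsection*{Linear overview}
{\bf Section 1} fixes conventions and proves the one lemma that uses the definition of conical smoothness.

{\bf Section 2} computes spaces of maps to and from cones.

{\bf Section 3} deduces that $\exit(X)$ is an $\infty$-category and that $\exit$ preserves the relevant colimits.

{\bf Section 4} proves Theorem~\ref{A} and Proposition~\ref{C}.

{\bf Section 5} proves descent for mapping spaces, and then Theorem~\ref{B}.

\section{Conically smooth stratified spaces}
We record what the proofs use about the ordinary category $\strat$ of conically smooth stratified spaces and conically smooth maps.

\subsection{Conventions}\label{conventions}
Strata are connected, and maps carry each stratum into a stratum. The strata of an open subset are the components of its intersections with strata. The strata of $X$ form a poset $P_X$, where $S\leq S'$ means $S\subset\overline{S'}$.

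For $L$ compact, we write points of the open cone $\sC(L)$ as $[s,y]$ with $s\in[0,\infty)$ and $y\in L$. The closed cone $\oC(L)$ is the locus $s\leq 1$; its base $s=1$ is not a separate stratum. We write $\RR_{\geq0}=\sC(\ast)$, which has two strata. A \emph{basic} is a product $E\times\sC(L)$, where $E=\RR^i\times[0,\infty)^j$ has a single stratum. Its \emph{cone-locus} $E$ lies in the closure of each of its strata. So the cone-locus of a basic $U\subset X$ is the whole intersection of $U$ with a stratum of $X$.

We take the following from the foundations in \cite{AFT} and \cite[\S1, \S3.2]{AFR}.
\begin{enumerate}
\item[(G1)] Objects are paracompact and Hausdorff. There are finite products, disjoint unions and open subspaces, and being a morphism is a local condition. Smooth manifolds, possibly with corners, are objects, and smooth maps are morphisms.
\item[(G2)] Each point of $X$ has a neighborhood basis of basics $E\times\sC(L)$ which contain it in their cone-loci. Here $\dim L<\dim X$ when $\dim X$ is finite.
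\item[(G3)] The cones $\sC(L)$ and $\oC(L)$ are functorial in $L$. The complements of their cone-points are $(0,\infty)\times L$ and $(0,1]\times L$, and the quotient $L\times\RR_{\geq0}\to\sC(L)$ is a morphism. The simplices $\Delta^p=\oC(\Delta^{p-1})$, with $\Delta^{-1}=\emptyset$ and with the vertex $0$ as cone-point, form a cosimplicial object $\st\colon\mathbf{\Delta}\to\strat$.
\item[(G4)] Each open cover has a subordinate partition of unity by morphisms to $\RR$ (\cite[Lemma~7.1.1]{AFT}).
\end{enumerate}

A \emph{homotopy} is a map $K\times\RR\to X$, with ends at $0$ and $1$. Fix a smooth $\mu\colon\RR\to[0,1]$ with $\mu(0)=0$ and $\mu(1)=1$. The \emph{linear homotopy} from $u$ to $u'$ is $(1-\mu)u+\mu u'$. It shows that $E$ and $(0,1]$ are homotopy equivalent to a point.

\begin{observation}[Compression]\label{compress}
Given $\varepsilon>0$, choose a smooth $\sigma\colon[0,\infty)\to[0,\varepsilon)$ with $\sigma(s)=s$ near $0$ and $0<\sigma(s)\leq s$ for $s>0$. The linear homotopy from $s$ to $\sigma(s)$ gives a homotopy of self-maps of $\sC(L)$, and of $\oC(L)$. It is stationary near the cone-point, never increases $s$, and ends in $\{s<\varepsilon\}$. In particular $\oC(L)$, $\sC(L)$ and $E\times\sC(L)$ are homotopy equivalent.
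\end{observation}

\begin{observation}[Induction on links]\label{induction}
Suppose a property of objects is invariant under homotopy equivalence, passes from each compact $Z$ to $\sC(Z)$, and holds for $X$ whenever it holds for all basics in $X$. Then it holds for all compact objects, by induction on dimension, and hence for all objects.
\end{observation}

\subsection{Radii}
We recall the definition of conical smoothness (\cite[\S3.1, \S3.3]{AFT}). In basics about a point and its image, write a stratified map as $f=(f_\parallel,[f_r,f_\theta])\colon E\times\sC(L)\to E'\times\sC(Z)$. For $t>0$ and $x=(p+tv,[ts,y])$, form the difference quotient
\[
\Bigl(\frac{f_\parallel(x)-f_\parallel(p)}{t}~,~\Bigl[\frac{f_r(x)}{t},f_\theta(x)\Bigr]\Bigr)~.
\]
If it extends continuously to $t=0$, its value there is the derivative $Df(p,v,[s,y])$. The map $f$ is conically smooth if, at every point, the derivative can be formed repeatedly.

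Let $K'\subset K$ be an open union of strata. Given $\theta\colon K'\to Z$ and a function $r\geq0$ on $K$ which is positive exactly on $K'$, write $[r,\theta]\colon K\to\sC(Z)$ for the function that sends $K\smallsetminus K'$ to the cone-point and is $(r,\theta)$ on $K'$.

\begin{lemma}\label{radii}
There is a morphism $\rho\colon K\to\RR$ which is positive on $K'$ and zero elsewhere. For any such $\rho$, any compact $Z$ and any morphism $\theta\colon K'\to Z$, the following hold.
\begin{enumerate}
\item $[\rho^2,\theta]$ is a morphism.
\item If $f=[r,\theta]$ is a morphism, then so is $g=[(1-u)r+u\rho^2,\theta]$ for each morphism $u\colon K\to\RR$ with values in $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (G4), it suffices to construct $\rho$ on a basic $E\times\sC(L)$. If $K'$ is the whole basic, take $\rho=1$. Otherwise $K'=E\times(0,\infty)\times L'$, and by induction on dimension there is a function $\rho_L$ for $L'\subset L$. Take $\rho=s^2\rho_L(y)$, whose derivative along the cone-locus vanishes.

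Over $K'$, the functions in (1) and (2) are maps to $(0,\infty)\times Z$ whose components are morphisms. At a point outside $K'$, choose a basic which has that point in its cone-locus. Then $\rho$ vanishes on the cone-locus, so $\rho(x)/t$ extends continuously to $t=0$. Hence $\rho(x)^2/t$ extends by zero. The derivative of $[\rho^2,\theta]$ is therefore constant at the cone-point, which proves (1). For the same reason $Dg=(1-u(p))\cdot Df$, where the dot denotes scaling in $\sC(Z)$. Repeating gives $D^kg=(1-u(p))\cdot D^kf$ for all $k$, which proves (2).
\end{proof}

\subsection{Sheaves}
A presheaf of spaces $\cF$ on $\strat$ is a \emph{sheaf} if it restricts to a sheaf on the open subsets of each object. It is \emph{constructible} if each $\cF(K)\to\cF(K\times\RR)$ is an equivalence. In that case it inverts homotopy equivalences.

\begin{lemma}\label{basis}
A map of sheaves on $K\in\strat$ which is an equivalence on a basis of open sets is an equivalence.
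\end{lemma}

\begin{proof}
The claim is local, and locally $K$ is metrizable of finite covering dimension. Sheaves on such a space are hypercomplete (\cite[7.2.3.6, 7.2.1.12]{HTT}), so equivalences are detected on stalks (\cite[A.3.9]{HA}).
\end{proof}

\section{Spaces of maps}
We define the $\infty$-category $\Strat$ and compute its spaces of maps to and from cones.

\subsection{Smooth families}
Let $\man$ be the category of smooth manifolds without boundary, and let $\Delta^n_e=\{t\in\RR^{n+1}\mid\sum t_i=1\}$. For a presheaf $A$ on $\man$, put
\[
\sh A~:=~|A(\Delta^\bullet_e)|~.
\]
The functor $\sh$ preserves colimits and finite products, and $\sh M$ is the homotopy type of $M$. So a homotopy $A\times\RR\to A'$ induces a homotopy between maps of spaces. A \emph{weak equivalence} is a map inverted by $\sh$.

\begin{observation}\label{dense}
A manifold is the homotopy colimit of each of its covering sieves (\cite{DI}). So $\sh$ inverts covering sieves, and hence all maps inverted by sheafification. In particular, an inclusion $A'\subset A$ of presheaves of sets is a weak equivalence if it is \emph{dense}, meaning that each section of $A$ lies locally in $A'$.
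\end{observation}

A map $A\to T$ of presheaves of sets is \emph{sharp} if $\sh(A\times_TT_1)\simeq\sh A\times_{\sh T}\sh T_1$ for every map $T_1\to T$ of such presheaves. For $v\colon\RR^n\to T$ write $A_v=A\times_T\RR^n$.

\begin{lemma}\label{sharp}
Suppose there is a dense $T'\subset T$ such that, for each $v\colon\RR^n\to T'$, the inclusion into $A_v$ of its fiber over $0\in\RR^n$ is a weak equivalence. Then $A\to T$ is sharp.
\end{lemma}

\begin{proof}
Each base change of $A\to T$ satisfies the same hypothesis and has the same fibers over points. So it suffices to show that $\sh A_t$ is the homotopy fiber of $\sh A\to\sh T$ over each $t\in T(\ast)$. By Observation~\ref{dense} we may suppose $T'=T$.

Let $\cT$ be the category of maps $v\colon\RR^n\to T$, for all $n$. As a presheaf of spaces on Euclidean spaces, $T$ is the colimit over $\cT$ of the $\RR^n$. By base change, $A$ is the colimit of the $A_v$. So $\sh A\to\sh T$ is the map $\colim_\cT\sh A_v\to\colim_\cT\ast$. By translation, the hypothesis applies to the fiber over every point of $\RR^n$. Hence $v\mapsto\sh A_v$ inverts each morphism of $\cT$. By Quillen's lemma (\cite[\S1]{Qu}), the values of such a functor are the homotopy fibers of $\colim_\cT\sh A_v\to\colim_\cT\ast$.
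\end{proof}

\subsection{Maps to and from cones}

\begin{definition}
For $K,X\in\strat$, let $X^K$ be the sheaf of sets $M\mapsto\strat(K\times M,X)$ on $\man$. The $\infty$-category $\Strat$ is presented by the simplicial category with mapping objects $X^K(\Delta^\bullet_e)$, as in \cite[\S2.4]{AFR}. Thus $\Strat(K,X)=\sh X^K$.
\end{definition}

This space is homotopy invariant in both variables.

\begin{lemma}\label{to.cones}
For $Z$ compact, the assignment $[r,\theta]\mapsto\theta$ is an equivalence
\[
\Strat\bigl(K,\sC(Z)\bigr)~\simeq~\coprod_{K'}\Strat(K',Z)~,
\]
where $K'\subset K$ ranges over the open unions of strata.
\end{lemma}

\begin{proof}
Let $A_{K'}\subset\sC(Z)^K$ consist of the maps $K\times M\to\sC(Z)$ for which $K'\times M$ is the preimage of the complement of the cone-point. Since each $\Delta^n_e$ is connected, the left side is $\coprod\sh A_{K'}$. Choose $\rho$ for $K'$ as in Lemma~\ref{radii}, and pull it back to each $K\times M$. By that lemma, $\theta\mapsto[\rho^2,\theta]$ is a section of $A_{K'}\to Z^{K'}$, and the linear homotopy from $r$ to $\rho^2$ shows that it is a homotopy inverse.
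\end{proof}

\begin{lemma}\label{from.cones}
Let $B$ be an open or closed cone, with cone-point $b$.
\begin{enumerate}
\item For $U\subset X$ open, evaluation at $b$ gives a pullback square
\[
\xymatrix{
\Strat(B,U)\ar[r]\ar[d]&\Strat(B,X)\ar[d]\\
\Strat(\ast,U)\ar[r]&\Strat(\ast,X)~.}
\]
\item For each covering sieve $\cU$ of open subsets of $X$, the canonical map $\colim_{U\in\cU}\Strat(B,U)\to\Strat(B,X)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for any presheaf of sets $T$ over $U^\ast$, the inclusion
\begin{equation}\label{shrink}
Q^\infty:=U^B\underset{U^\ast}\times T~\hookrightarrow~X^B\underset{X^\ast}\times T=:Q
\end{equation}
is a weak equivalence. Let $Q^\varepsilon\subset Q$ consist of the families that carry $\{s<\varepsilon\}$ into $U$. Precomposition with the homotopy of Observation~\ref{compress} deforms $Q^\varepsilon$ into $Q^\infty$ and preserves $Q^\infty$. So $Q^\infty\to Q^\varepsilon$ is a homotopy equivalence. The sets $\{s<\varepsilon\}$ form a neighborhood basis of $b$, so the increasing union of the $Q^\varepsilon$ is dense in $Q$. The claim follows from Observation~\ref{dense}.

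Next we show that evaluation $X^B\to X^\ast$ is sharp. The maps $M\to X$ that factor through the cone-locus of a basic form a dense subpresheaf of $X^\ast$. So let $v\colon\RR^n\to E$, where $E\times\sC(Z)\subset X$ is a basic. By \eqref{shrink}, with $T=\RR^n$ and with $T=\{0\}$, we may check the hypothesis of Lemma~\ref{sharp} with this basic in place of $X$. Then
\[
(X^B)_v~=~\bigl(E^B\underset{E^\ast}\times\RR^n\bigr)\times N~,
\]
where $N$ consists of the families of maps $B\to\sC(Z)$ that preserve cone-points. The linear homotopy from $g\colon B\to E$ to the constant map $g(b)$ retracts the first factor onto $\RR^n$, and retracts its fiber over $0$ onto a point. So the hypothesis holds.

Sharpness, together with \eqref{shrink} for $T=U^\ast$, gives (1).

For (2), the colimit of the presheaves $U^\ast$ is their union in $X^\ast$, because the members of $\cU$ that contain the image of a given map are closed under pairwise intersection. This union is dense, which proves the case $B=\ast$. The general case follows from (1), since colimits of spaces are stable under base change.
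\end{proof}

\section{Exit-paths}
We identify $\infty$-categories with complete Segal spaces (\cite{Re1}, \cite{JT}), and derive the properties of exit-paths from the two lemmas above.

\subsection{The exit-path $\infty$-category}

\begin{definition}[{\cite[\S3.3]{AFR}}]
$\exit(X)$ is the simplicial space $[p]\mapsto\Strat(\Delta^p,X)$.
\end{definition}

This is a functor on $\Strat$ which preserves finite products. For a simplicial space $A$, the left cone $A^\tl$ is the join of a point with $A$. Its space of $p$-simplices is $\ast\amalg\coprod_{0\leq k\leq p}A_{\{k<\dots<p\}}$. It is a Segal space if $A$ is.

\begin{lemma}\label{exit.cone}
For $Z$ compact, $\exit(\oC(Z))\simeq\exit(\sC(Z))\simeq\exit(Z)^\tl$. Under this equivalence the cone-points correspond, and $\exit(Z)$ corresponds to $\exit((0,\infty)\times Z)$.
\end{lemma}

\begin{proof}
The nonempty open unions of strata of $\Delta^p$ are the subspaces
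\[
\Delta^p_{\geq k}~\cong~(0,1]^k\times\Delta^{\{k<\dots<p\}}\qquad(0\leq k\leq p)~.
\]
Each is homotopy equivalent to the face $\Delta^{\{k<\dots<p\}}$ that it contains. Restricting $\theta$ to this face defines a simplicial map $\exit(\sC(Z))\to\exit(Z)^\tl$. By Lemma~\ref{to.cones} it is a levelwise equivalence.
\end{proof}

\begin{prop}\label{exit.cat}
$\exit(X)$ is an $\infty$-category. For $U\subset X$ open, the functor $\exit(U)\to\exit(X)$ is a left fibration.
\end{prop}

\begin{proof}
Write $X_p$ for $\exit(X)_p$. Lemma~\ref{from.cones}(1) with $B=\Delta^p$ says that $U_p\simeq U_0\times_{X_0}X_p$, by way of the initial vertex. This is the left fibration condition. It also shows that the Segal map
\[
U_p\longrightarrow U_{\{0<1\}}\underset{U_{\{1\}}}\times U_{\{1<\dots<p\}}
\]
is the base change along $U_0\to X_0$ of the Segal map for $X$. As $U$ ranges over basics, the maps $U_0\to X_0$ are jointly surjective on components. So $\exit(X)$ is a Segal space if $\exit(U)$ is one for each basic $U\subset X$. By Lemma~\ref{exit.cone} and Observation~\ref{induction}, every $\exit(X)$ is a Segal space.

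Since $P_X$ is a poset, both ends of an invertible edge lie in one stratum. So for completeness it suffices to show that the space of edges which start at $x$ and end in the stratum of $x$ is contractible. By Lemma~\ref{from.cones}(1), this space can be computed in a basic $E\times\sC(Z)$ with $x\in E$. There it is the space of edges from the cone-point of $\exit(Z)^\tl$ to itself, which is a point.
\end{proof}

\begin{observation}\label{poset}
The equivalence classes of objects of $\exit(K)$ are the strata of $K$. There is a morphism from $S$ to $S'$ exactly if $S\leq S'$: if $S\leq S'$, then $S'$ meets a basic about a point of $S$, and Lemma~\ref{exit.cone} supplies the morphism. Hence the cosieves of $\exit(K)$ are the $\exit(K')$, for $K'\subset K$ an open union of strata. Likewise, a functor from $\exit(K)$ to a poset is an order-preserving map out of $P_K$.
\end{observation}

\begin{observation}\label{simplices}
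By Lemma~\ref{exit.cone} and induction, $\exit(\Delta^p)\simeq[p]$. The canonical functor $[p]\to\exit(\Delta^p)$ is natural in $[p]$ and bijective on classes of objects, so it is an equivalence.
\end{observation}

\subsection{Colimits}
For each compact $L$ there is a \emph{cone square} and a \emph{double cone square}:
\[
\xymatrix{
L\ar[r]^-{\{0\}}\ar[d]&L\times\RR_{\geq0}\ar[d]&&\oC(\emptyset)\ar[r]\ar[d]&\oC(L)\ar[d]\\
\ast\ar[r]&\sC(L)&&\oC{}^2(\emptyset)\ar[r]&\oC{}^2(L)~.}
\]
In the second square the vertical maps are inclusions of bases, and the left one is $\Delta^{\{1\}}\to\Delta^1$.

\begin{prop}\label{colimits}
The functor $\exit$ carries covering sieves, cone squares and double cone squares to colimit diagrams in $\Cat$.
\end{prop}

\begin{proof}
By Lemma~\ref{from.cones}(2), a covering sieve gives a colimit diagram already in simplicial spaces.

For the cone square, put $\cD=\exit(L)$. Then $\exit(L\times\RR_{\geq0})\simeq\cD\times[1]$, and the pushout $\ast\amalg_\cD(\cD\times[1])$ is $\cD^\tl$ (\cite[4.2.1.2]{HTT}). For the double cone square, put $\cD=\exit(\oC(L))$. Its cone-point is an initial object, so the pushout $[1]\amalg_\ast\cD$ is again $\cD^\tl$ (\cite[2.1.2.3, 4.1.1.3]{HTT}). In both cases the comparison functor out of $\cD^\tl$ preserves cone-points and restricts to an equivalence between their complements. By Lemma~\ref{exit.cone} it is an equivalence.
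\end{proof}

\section{Striation sheaves}
We prove Theorem~\ref{A}, and then show that consecutivity on simplices is not enough.

\subsection{The five conditions}

\begin{definition}\label{def.stri}
$\Stri$ is the full $\infty$-subcategory of presheaves on $\strat$ consisting of the constructible sheaves $\cF$ with the following properties.
\begin{itemize}
\item {\bf Cone-local:} $\cF$ carries each cone square to a pullback.
\item {\bf Consecutive:} $\cF$ carries each double cone square to a pullback.
\item {\bf Univalent:} the map
\[
\cF(\ast)\longrightarrow\cF(\Delta^3)\underset{\cF(\Delta^{\{0<2\}}\amalg\Delta^{\{1<3\}})}\times\cF(\ast\amalg\ast)
\]
is an equivalence.
\end{itemize}
\end{definition}

For $L=\Delta^{p-2}$, consecutivity is the Segal condition on the simplicial space $\st^\ast\cF$. Univalence is then its completeness. So restriction is a functor $\st^\ast\colon\Stri\to\Cat$.

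\subsection{Characterization}

\begin{lemma}\label{conservative}
A map $\varphi\colon\cF\to\cG$ of striation sheaves which is an equivalence on $\Delta^0$ and on $\Delta^1$ is an equivalence.
\end{lemma}

\begin{proof}
By Lemma~\ref{basis} and constructibility, it suffices to show that $\varphi$ is an equivalence on $\sC(L)$ for each compact $L$. We use induction on $\dim L$.

For $c\in\cF(\ast)$, define
\[
\cF_c(U)~:=~\mathsf{fiber}\bigl(\cF(U\times\RR_{\geq0})\to\cF(U\times\{0\})\bigr)~,
\]
with the fiber taken over the pullback of $c$. This is a constructible sheaf in $U$. When $U$ is compact, cone-locality identifies $\cF_c(U)$ with the fiber of $\cF(\sC(U))\to\cF(\ast)$ over $c$. So we must show, for each $c$, that $\cF_c\to\cG_{\varphi(c)}$ is an equivalence on $L$.

By Lemma~\ref{basis}, it suffices to check this on each basic $E\times\sC(Z)\subset L$, or equivalently on $\oC(Z)$. This space is compact, so by cone-locality, Observation~\ref{compress} and consecutivity,
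\[
\cF_c\bigl(\oC(Z)\bigr)~\simeq~\{c\}\underset{\cF(\Delta^{\{0\}})}\times\cF\bigl(\oC{}^2(Z)\bigr)
~\simeq~\{c\}\underset{\cF(\Delta^{\{0\}})}\times\cF(\Delta^1)\underset{\cF(\Delta^{\{1\}})}\times\cF\bigl(\oC(Z)\bigr)~.
\]
The same holds for $\cG$. Since $\dim Z<\dim L$, the map $\varphi$ is an equivalence on each term on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Write $\sR\cC=\Map(\exit(-),\cC)$. By Observation~\ref{simplices} there is a natural equivalence $\st^\ast\sR\cC\simeq\cC$. The presheaf $\sR\cC$ is constructible because $\exit$ is homotopy invariant. It is a cone-local, consecutive sheaf by Proposition~\ref{colimits}, and it is univalent because $\cC$ is complete. So $\sR$ takes values in $\Stri$.

For a presheaf $\cF$ on $\strat$, put $\sH\cF(K)=|\cF(K\times\Delta^\bullet_e)|$. There is a natural map $\cF\to\sH\cF$, which is an equivalence when $\cF$ is constructible. The functor $\st^\ast\sH$ carries the presheaf $\mathsf{y}_K$ represented by $K$ to $\exit(K)$. For $\cF\in\Stri$, it therefore defines a map
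\[
\eta\colon\cF(K)\simeq\Map(\mathsf{y}_K,\cF)\longrightarrow\Map\bigl(\exit(K),\st^\ast\sH\cF\bigr)~,
\]
natural in $K$ and $\cF$. For $K=\Delta^p$, Observation~\ref{simplices} identifies $\eta$ with the equivalence $\cF(\Delta^p)\to\sH\cF(\Delta^p)$. By Lemma~\ref{conservative}, $\eta$ is an equivalence $\cF\simeq\sR\,\st^\ast\sH\cF\simeq\sR\,\st^\ast\cF$. Thus $\sR$ and $\st^\ast$ are inverse equivalences.
\end{proof}

\begin{remark}\label{strong}
The other strengthened axioms of \cite[Remark~4.1.2]{AFR} hold for each $\cF\in\Stri$. Homotopy invariance is immediate. The blow-up square along a closed stratum restricts, over a basic centered on that stratum, to the product of $E$ with a cone square; away from the stratum it is trivial. So descent for blow-ups follows from Lemma~\ref{basis}. Strong univalence says that $\cF(K\times\Delta^\bullet)$ is local for contractible groupoids. This holds because, for $\cF=\sR\cC$, it is the complete Segal space of $\mathsf{Fun}(\exit(K),\cC)$.
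\end{remark}

\subsection{Simplices do not suffice}
Definition~4.1.1 of \cite{AFR} differs from Definition~\ref{def.stri} only in restricting consecutivity to the case that $\oC{}^2(L)$ is a simplex.

\begin{proof}[Proof of Proposition~\ref{C}]
Let $Q=\{0,1,+,-\}$ be the poset in which $0<1<\pm$, with $+$ and $-$ incomparable. By Observation~\ref{poset}, the striation sheaf $\cG=\sR Q$ assigns to $K$ the set of order-preserving maps $P_K\to Q$. Put
\[
\cF(K)~:=~\bigl\{f\colon P_K\to Q\ \big|\ f\text{ has no order-preserving section}\bigr\}~\subset~\cG(K)~.
\]
If a pullback of $f$ has a section, then so does $f$. So $\cF$ is a subpresheaf of $\cG$.

{\bf Sheaf:} Suppose $f$ has a section $a$, and that an open set $U$ meets the stratum $a(0)$. If $S\leq S'$ in $P_K$ and $T\in P_U$ lies in $S$, then some $T'\geq T$ in $P_U$ lies in $S'$, as one sees in a basic about a point of $T$. So we may lift $a(0)$, then $a(1)$, then $a(\pm)$ to $P_U$, which gives a section of $f_{|U}$. Hence membership in $\cF$ is a local condition.

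{\bf Constructible:} This holds because $P_{K\times\RR}=P_K$.

{\bf Cone-local:} As $\cG$ is cone-local, we need only show that each section $a\colon Q\to P_{\sC(L)}=P_L^\tl$ lifts to $P_{L\times\RR_{\geq0}}=P_L\times[1]$. Since $a$ is injective, only $a(0)$ can be the cone-point. Send $q$ to $(a(q),1)$, except that if $a(0)$ is the cone-point, send $0$ to $(a(1),0)$.

{\bf Consecutive on simplices, and univalent:} A map from a disjoint union of chains to $Q$ has no section, because $Q$ is connected and is not a chain. So $\cF$ and $\cG$ agree on disjoint unions of simplices.

If $\cF\simeq\sR\cC$, then $\cC\simeq\st^\ast\cF\simeq Q$, and so $\cF\simeq\cG$. But the poset of strata of $K=\oC{}^2(\ast\amalg\ast)$ is $Q$, and the identity of $Q$ has a section. So $\cF(K)$ is a proper subset of the finite set $\cG(K)$, a contradiction.
\end{proof}

\begin{remark}
The step of \cite{AFR} that fails for this sheaf is Lemma~4.2.1. Its proof applies an inductive hypothesis about $\oC{}^p(L)$ to $\oC{}^p(L)\times\RR_{\geq0}$, which that hypothesis does not cover.
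\end{remark}

\section{Full faithfulness}
We show that $\Strat(-,X)$ is a sheaf, and deduce Theorem~\ref{B}.

\subsection{Descent}
For a sheaf of sets $A$ on $\man$, let $\sP A(M)\subset A(M\times\RR)$ consist of the sections that are pulled back from $M$ on each of the two ends $t<-1$ and $t>1$. This is a sheaf, with an endpoint map $\sP A\to A\times A$. Fix a smooth $\lambda\colon\RR\to[-2,2]$ which is $-2$ for $t\leq-1$ and $2$ for $t\geq1$.

\begin{lemma}\label{paths}
For maps $A_-\to A\leftarrow A_+$ of sheaves of sets,
\[
\sh\bigl(A_-\underset{A}\times\sP A\underset{A}\times A_+\bigr)~\simeq~\sh A_-\underset{\sh A}\times\sh A_+~.
\]
Moreover, $\sh$ preserves arbitrary products of sheaves of sets.
\end{lemma}

\begin{proof}
The inclusion $A\to\sP A$ of constant paths is a homotopy equivalence: reparametrize by the linear homotopies from $t$ to $\lambda(t)$ and from $\lambda(t)$ to $0$. So the first claim follows if $\sP A\to A\times A$ is sharp.

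We apply Lemma~\ref{sharp} to $(a_-,a_+)\colon\RR^n\to A\times A$. A section of the pullback is a pair $(w,c)$, where $w\colon M\to\RR^n$ and $c$ is a path from $a_-(w)$ to $a_+(w)$. The homotopy $c((1+2\tau^2)t)$, with parameter $\tau$, deforms $c$ to a path $c'$ which is constant for $t<-1/3$ and for $t>1/3$. Choose a smooth function $\chi$ which is $0$ for $|t|\leq1/2$ and $1$ for $|t|\geq1$. Now deform $(w,c')$ through the pairs $((1-\tau)w,c_\tau)$, where $c_\tau$ is glued from
\[
c'\ \text{ on }|t|<1/2\qquad\text{and}\qquad a_\pm\bigl((1-\tau\chi(t))\,w\bigr)\ \text{ on }\pm t>1/3~.
\]
Both homotopies preserve the fiber $w=0$, and the second ends in it. So the inclusion of that fiber is a homotopy equivalence, as required.

For products, note that paths can be reversed and, by gluing, concatenated. So $\pi_0\sh A$ is the quotient of $A(\ast)$ by the relation of being joined by a single element of $\sP A(\ast)$. This commutes with products. For $a\in A(\ast)$, the sheaf $\Omega_aA=\ast\times_A\sP A\times_A\ast$ also commutes with products, and $\sh\Omega_aA\simeq\Omega_a\sh A$ by the first claim. By iteration, all homotopy groups of $\sh A$ commute with products.
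\end{proof}

\begin{theorem}\label{descent}
The presheaf $\cF=\Strat(-,X)$ is a constructible sheaf.
\end{theorem}

\begin{proof}
It is homotopy invariant, and by Lemma~\ref{paths} it carries disjoint unions to products.

Next let $K=U\cup V$, with $U$ and $V$ open. Put $A=X^{U\cap V}$ and $\Pi=X^U\times_A\sP A\times_AX^V$. A section of $\Pi$ over $M$ is a map $W\times M\to X$ which is independent of $t$ on each end, where
\[
W~=~U\times(-\infty,-1)~\cup~(U\cap V)\times\RR~\cup~V\times(1,\infty)~\subset~K\times\RR~.
\]
The fibers of $W\to K$ are intervals. By (G4) there is a map $\phi\colon K\to\RR$ which is $-2$ outside $V$ and $2$ outside $U$. Its graph lies in $W$, and restriction to this graph is a retraction of the inclusion $X^K\to\Pi$. It is a homotopy inverse, by the fiberwise linear homotopies from $t$ to $\lambda(t)$ and from $\lambda(t)$ to $\phi(x)$. Lemma~\ref{paths} now gives $\cF(K)\simeq\cF(U)\times_{\cF(U\cap V)}\cF(V)$.

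Finally, let $\cU$ be a covering sieve of open subsets of $K$. Call an open $O\subset K$ \emph{good} if $\cF(O)\to\lim_{U\in\cU}\cF(O\cap U)$ is an equivalence. Members of $\cU$ are good. Since limits commute, disjoint unions of good sets are good, and $O\cup O'$ is good if $O$, $O'$ and $O\cap O'$ are. By induction on the number of terms, finite unions of members of $\cU$ are good.

We may suppose $K$ connected, hence $\sigma$-compact. Choose a proper continuous $g\colon K\to[0,\infty)$. Cover $g^{-1}[n,n+1]$ by a finite union $O_n$ of members of $\cU$ contained in $g^{-1}(n-\frac13,n+\frac43)$. The sets $\bigcup O_{2n}$ and $\bigcup O_{2n+1}$, and their intersection, are disjoint unions of finite unions of members of $\cU$. So their union $K$ is good.
\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Theorem~\ref{B}]
We apply Observation~\ref{induction} to the property of $X$ that
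\[
e_X\colon\Strat(K,X)\longrightarrow\Map\bigl(\exit(K),\exit(X)\bigr)
\]
is an equivalence for all $K$. This property is homotopy invariant.

Suppose a compact $Z$ has the property. A functor $\cD\to\cC^\tl$ amounts to a cosieve $\cD'\subset\cD$ and a functor $\cD'\to\cC$. So Lemma~\ref{to.cones}, Lemma~\ref{exit.cone} and Observation~\ref{poset} identify $e_{\sC(Z)}$ with the coproduct, over open unions of strata $K'\subset K$, of the maps
\[
e_Z\colon\Strat(K',Z)\longrightarrow\Map\bigl(\exit(K'),\exit(Z)\bigr)~.
\]
Hence $\sC(Z)$ has the property.

Suppose each basic $U\subset X$ has the property. The source and target of $e_X$ are constructible sheaves in $K$, by Theorem~\ref{descent} and Proposition~\ref{colimits}. By Lemma~\ref{basis}, we may therefore take $K$ to be a cone. Evaluation at its cone-point makes $e_X$ a map over $\Strat(\ast,X)$. We claim that its base change along $\Strat(\ast,U)\to\Strat(\ast,X)$ is $e_U$. For the source, this is Lemma~\ref{from.cones}(1). For the target, it holds because the cone-point is initial in $\exit(K)$ and $\exit(U)\to\exit(X)$ is a left fibration. These base changes are jointly surjective on components, so $e_X$ is an equivalence.
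\end{proof}

\subsection{Spaces without corners}
Let $\Strat^{C^0}$ be defined in the same way from $C^0$ stratified spaces, with corners allowed, and all continuous stratified maps. Let $\Strat_0$ be defined from the conically smooth spaces of \cite{AFT}, which have no corners.

\begin{cor}\label{no.corners}
Both functors $\Strat_0\to\Strat^{C^0}\xrightarrow{\exit}\Cat$ are fully faithful.
\end{cor}

\begin{proof}
Properties (G1)--(G4) and Lemma~\ref{radii} are elementary for $C^0$ stratified spaces; for products, use that $\sC(L)\times\sC(Z)$ is the cone on the join of $L$ and $Z$. So the proof of Theorem~\ref{B} applies to the second functor.

Lemma~\ref{to.cones}, Lemma~\ref{from.cones} for open cones, and Theorem~\ref{descent} make no use of corners, so they hold in $\Strat_0$. Apply Observation~\ref{induction} to the property of $X$ that $\Strat_0(K,X)\to\Strat^{C^0}(K,X)$ is an equivalence for all $K$. By Lemma~\ref{to.cones}, it passes from $Z$ to $\sC(Z)$. Suppose it holds for the basics in $X$. By Theorem~\ref{descent} and Lemma~\ref{basis}, we may take $K$ to be an open cone. For $K=\ast$, both sides are the homotopy type of the disjoint union of the strata. By Lemma~\ref{from.cones}(1), the fibers of both sides over a point $x$ can be computed in a basic about $x$, where they agree.
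\end{proof}

\end{document}
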